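# Which division algebras can be lattice-ordered?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all fields, and more generally all division rings finite-dimensional over their centres, that admit a lattice order compatible with addition and multiplication. They are the formally real fields and those of characteristic 0 whose centre is not algebraic over $\mathbb Q$. In particular, the real quaternions and the $p$-adic fields are lattice-orderable, and the order can be chosen Archimedean. We also show that every unital real algebra of cardinality $2^{\aleph_0}$, associative or not, has a $\mathbb Q$-basis with nonnegative structure constants, and that $\mathbb C$ has a conditionally complete lattice order.

## 1. Introduction

A *ring order* is a translation-invariant partial order in which products of nonnegative elements are nonnegative. It is *directed* if every element is a difference of nonnegative elements, and a *lattice order* if it makes the ring a lattice. It is *Archimedean* if $nx\le y$ for all $n\ge1$ implies $x\le0$. It is *conditionally complete* if every nonempty set that is bounded above has a supremum.

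Algebras have an identity $1\neq0$, which belongs to all subalgebras, but they need not be associative. Division rings are associative. We write $\mathfrak c=2^{\aleph_0}$.

By the Artin–Schreier theorem, a field can be totally ordered exactly when it is formally real. By Albert's theorem [1], a totally ordered division ring finite-dimensional over its centre is commutative. We solve the corresponding existence problem for lattice orders.

> **Problem.** Which fields, and which division rings finite-dimensional over their centres, admit a lattice order? In particular, does the ring $\mathbb H$ of real quaternions admit one?

### Previous results

Birkhoff and Pierce [4] asked this for $\mathbb C$ in 1956. Fuchs [5, Problem 31] asked for the directed orders of both $\mathbb C$ and $\mathbb H$.

**Directed orders.** Schwartz and Yang proved that a field has a directed order if and only if it has characteristic 0 and is formally real or transcendental over $\mathbb Q$. See [12] and their 2023 theorem as quoted in [6, §1] and [13, §1]. Explicit directed orders were constructed in [13]. Obstructions for fields algebraic over $\mathbb Q$ are due to Schwartz [11] and Ma [7].

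**Lattice orders on fields.** The case of $\mathbb C$ was settled affirmatively in 2026, independently by Bao and Zhang [3] and by He [6]. See also Bao [2].

- The theorem of Bao and Zhang [3, Theorem 5.4] covers fields with a valuation onto $\mathbb Q$, trivial on the rationals, and with compatible rational powers of an element of nonzero value. This excludes $\mathbb Q_p$ and all finitely generated fields.
- He constructs a $\mathbb Q$-basis with nonnegative structure constants for the countable field $\overline{\mathbb Q(t)}$. He reaches $\mathbb C$ through an ultrapower and the isomorphism theorem for algebraically closed fields.

The orders on $\mathbb C$ in [3] and [6] are non-Archimedean.

**Quaternions.** McHaffey [10] showed that $\mathbb H$ is not a lattice-ordered algebra over $\mathbb R$ with its usual order. Ma, Wu and Zhang [9] constructed directed orders on quaternion algebras over non-Archimedean ordered fields, none of which is a lattice order. Ma [7] excluded directed orders on certain quaternion algebras. To our knowledge, the question for the ring $\mathbb H$ has remained open.

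### New results

**Theorem A.** *Let $D$ be a division ring finite-dimensional over its centre. The following are equivalent.*

1. *$D$ has a lattice order.*
2. *$D$ has an Archimedean lattice order with $1>0$.*
3. *$D$ has characteristic 0, and either its centre is not algebraic over $\mathbb Q$ or $D$ is a formally real field.*

Thus $\mathbb H$, the fields $\mathbb Q_p$, and all finite-dimensional division algebras over $\mathbb Q_p$ are lattice-orderable. Combined with the Schwartz–Yang theorem, Theorem A shows that a field has a lattice order as soon as it has a directed order. This fails for division algebras (Example 6).

Each direction of Theorem A comes from a more general result.

**Theorem B.** *Let $K$ be a field of characteristic 0 that is not algebraic over $\mathbb Q$, and let $A$ be a $K$-algebra. Suppose that either*

- *$\dim_KA$ is finite, or*
- *$K$ is uncountable and $\dim_KA\le|K|$.*

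*Then $A$ has a $\mathbb Q$-basis containing $1$ whose structure constants are all nonnegative. Hence $A$ has an Archimedean lattice order with $1>0$.*

This applies to every real algebra of cardinality $\mathfrak c$. Examples are $\mathbb R$, $\mathbb C$, $\mathbb H$, the octonions, and the bounded operators on $\ell^2$.

**Theorem C.** *A lattice-ordered division ring that is algebraic over $\mathbb Q$ is commutative and formally real.*

Theorem C assumes no finiteness condition, no Archimedean property, and not that $1>0$.

Our construction also works over any lattice-ordered field in place of $\mathbb Q$.

**Theorem D.** *Every lattice-ordered field $F$ is a subfield and a convex sublattice of an algebraically closed lattice-ordered field. If $|F|\le\mathfrak c$, the larger field can be chosen isomorphic to $\mathbb C$. Moreover, $\mathbb C$ has a conditionally complete lattice order.*

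### Method

The starting point is the idea of Bao and Zhang [3]. Every positive element is given a positive leading term, whose height lies in a well-ordered monoid. An arbitrary element $x$ is absorbed by making $t^h$ and $t^h+x$ positive for a height $h$ above that of $x$. Products of nonconstant positive elements have greater height than their factors, so they do not disturb the lattice already built.

At a single height we use He's finite extension lemma [6, Lemma 3.3], which we reprove over a lattice-ordered field. For countable fields, our existence proof is essentially He's.

There are two new steps. First, we replace the valuation by a monoid of heights as large as the algebra itself, in which each height still has only finitely many decompositions (Proposition 3). This removes the need for countability, roots, commutativity and associativity. Second, we prove the converse by a Perron–Frobenius argument in a Banach algebra (Section 4).

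We use the axiom of choice and the following standard facts [4, 5]. A lattice-ordered abelian group is torsion-free, and $nx\ge0$ with $n\geq1$ implies $x\ge0$. With $x^+=x\vee0$ and $|x|=x\vee(-x)$, one has $|x|>0$ for $x\neq0$, and
$$|x+y|\le|x|+|y|,\qquad |x^+-y^+|\le|x-y|.$$
In a lattice-ordered ring, $|xy|\le|x||y|$.

## 2. Positive bases

Let $F$ be a lattice-ordered field. Only Theorem D needs $F\ne\mathbb Q$. For a linearly independent subset $B$ of an $F$-vector space, let $\operatorname{cone}(B)$ be the set of finite linear combinations of $B$ with coefficients $\ge0$.

A *positive basis* of an $F$-algebra $A$ is an $F$-basis $B$ containing $1$ such that $bb'\in\operatorname{cone}(B)$ for all $b,b'\in B\setminus\{1\}$.

For such a basis, $\operatorname{cone}(B)$ is closed under multiplication. The coordinatewise order is therefore a lattice order on $A$, and $F=F\cdot1$ is a convex sublattice. This order is Archimedean if the order of $F$ is. If $F=\mathbb R$, it is conditionally complete. Indeed, the coordinatewise supremum of a nonempty set bounded above lies between a member of the set and an upper bound, so it has finite support.

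Inverses of positive elements of $F$ need not be positive, so we introduce
$$G=\{p/q:\ p,q\in F,\ p>0,\ q>0\}.$$
This is a subgroup of $F^\times$ containing every element $p>0$. For $F=\mathbb Q$ it is $\mathbb Q_{>0}$.

**Lemma 1** (He [6] for $F=\mathbb Q$). *Let $V$ be an $F$-vector space, $\lambda:V\to F$ a linear map, and $B\subseteq\ker\lambda$ a linearly independent set. Let $X\subseteq V$ be finite and nonempty, with $\lambda(X)\subseteq G$. Then there is a finite set $E\subseteq V$ such that $\lambda(E)\subseteq G$, the set $B\cup E$ is linearly independent, and $X\subseteq\operatorname{cone}(B\cup E)$.*

*Proof.* Put $U=\operatorname{span}B$ and $W=U+\operatorname{span}X$. Then $\lambda$ induces a nonzero functional on the finite-dimensional space $W/U$. Extend it to a basis $\lambda,\psi_2,\dots,\psi_m$ of $(W/U)^*$, and put $\psi_1=-\sum_{j\ge2}\psi_j$.

Taking a product of denominators, choose $q>0$ such that $g_x:=q\lambda(x)>0$ for all $x\in X$. Define
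$$N=q+\sum_{x\in X}\sum_{j=1}^m\left|\frac{\psi_j(x)}{g_x}\right|,\qquad \varphi_j=qN\lambda+\psi_j .$$
For $x\in X$ we have
$$\varphi_j(x)=g_x\bigl(N+\psi_j(x)/g_x\bigr)\ge g_xq>0 .$$
Since $\sum_j\varphi_j=mqN\lambda$ and $mqN>0$, the $\varphi_j$ span $(W/U)^*$ and so form a basis. Let $e_1,\dots,e_m\in W$ lift the dual basis. Then $\lambda(e_j)=1/(mqN)\in G$, and each $x\in X$ can be written
$$x=\sum_j\varphi_j(x)e_j+u_x,\qquad u_x\in U .$$

Put $c_x=\sum_j\varphi_j(x)>0$ and $w=\sum_{x\in X}|u_x/c_x|\in U$, where absolute values are taken coordinatewise in the basis $B$. Then $w+u_x/c_x\in\operatorname{cone}(B)$, and
$$x=\sum_j\varphi_j(x)(e_j-w)+c_x\,(w+u_x/c_x).$$
So $E=\{e_1-w,\dots,e_m-w\}$ has the required properties. ∎

A *height monoid* is a commutative monoid $S$ with a well-ordering in which $0$ is least and $r<r'$ implies $r+s<r'+s$. It has two properties that we need.

First, if $r,r'>0$, then $r<r+r'$ and $r'<r+r'$.

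Second, each $s\in S$ has only finitely many decompositions $s=r+r'$. This is the standard observation behind the multiplication of Hahn series. Since $r$ determines $r'$, infinitely many decompositions would give a strictly increasing sequence of elements $r$. The corresponding $r'$ would strictly decrease, which is impossible.

**Definition.** A *scale* on an $F$-algebra $A$ consists of a height monoid $S$, subspaces $V_s\subseteq A$, and nonzero linear maps $\lambda_s:V_s\to F$ for $s\in S$, such that:

- **(S1)** $V_0=F$ and $\lambda_0$ is the identity.
- **(S2)** $V_r\subseteq\ker\lambda_s$ whenever $r<s$.
- **(S3)** If $x\in V_r$ and $y\in V_s$, then $xy\in V_{r+s}$ and $\lambda_{r+s}(xy)=\lambda_r(x)\lambda_s(y)$.
- **(S4)** $A$ is spanned by a family $(y_s)_{s\in S}$ with $y_s\in V_s$.

One should think of $\lambda_s$ as the leading coefficient at height $s$.

**Proposition 2.** *An $F$-algebra with a scale has a positive basis.*

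*Proof.* For each $s>0$ choose $\tau_s\in V_s$ with $\lambda_s(\tau_s)=1$, and put
$$\tau_s'=y_s+(1-\lambda_s(y_s))\tau_s .$$
Then $\lambda_s(\tau'_s)=1$ and $y_s\in\operatorname{span}\{\tau_s,\tau_s'\}$.

By recursion on $s$, we construct finite sets $E_s\subseteq V_s$ such that $\lambda_s(E_s)\subseteq G$ and $\bigcup_{r\le s}E_r$ is linearly independent. Start with $E_0=\{1\}$.

Let $s>0$. The set $B_s=\bigcup_{r<s}E_r$ is the union of a chain of linearly independent sets, so it is linearly independent. It lies in $\ker\lambda_s$ by (S2). Define
$$X_s=\{\tau_s,\tau_s'\}\cup\{bb':\ b\in E_r,\ b'\in E_{r'},\ r,r'>0,\ r+r'=s\}.$$
By the two properties of $S$, this set involves only earlier stages and is finite. By (S3), $X_s\subseteq V_s$ and $\lambda_s(X_s)\subseteq G$. Lemma 1 supplies $E_s$, with $X_s\subseteq\operatorname{cone}(B_s\cup E_s)$.

The set $B=\bigcup_sE_s$ is linearly independent. Its span contains every $y_s$, so it is a basis. If $b\in E_r$ and $b'\in E_{r'}$ with $r,r'>0$, then $bb'\in X_{r+r'}\subseteq\operatorname{cone}(B)$. ∎

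## 3. Constructing scales

An element $t\in A$ is *central* if it commutes and associates with all elements of $A$. Then $(t^ma)(t^nb)=t^{m+n}(ab)$ for all $a,b\in A$. A central element $t$ is an *indeterminate over* a subalgebra $C$ if a finite sum $\sum_nt^nc_n$ with $c_n\in C$ vanishes only when every $c_n$ is zero.

**Proposition 3.** *Let $\kappa$ be an infinite cardinal and $A$ an $F$-algebra with $\dim_FA\le\kappa$. Suppose that $A$ contains an indeterminate over every subalgebra generated by fewer than $\kappa$ elements. Then $A$ has a scale.*

*Proof.* Let $(x_\alpha)_{\alpha<\kappa}$ span $A$. We choose central elements $t_\alpha$ recursively. Let $C_\alpha$ be the subalgebra generated by
$$\{x_\beta:\beta\le\alpha\}\cup\{t_\beta:\beta<\alpha\}.$$
This set has fewer than $\kappa$ elements, so we may choose an indeterminate $t_\alpha$ over $C_\alpha$.

Let $S$ be the additive monoid of finitely supported functions $\kappa\to\{0,1,2,\dots\}$. Compare two functions at the largest argument where they differ. This is the usual well-ordering of ordinal type $\omega^\kappa$, and it makes $S$ a height monoid. Let $\delta_\alpha\in S$ be the indicator function of $\{\alpha\}$.

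We define $V_s$ and $\lambda_s$ by induction on the size of the support of $s$, in such a way that $V_s\subseteq C_\gamma$ whenever $s$ is supported below $\gamma$. For $s=0$ use (S1). Otherwise write $s=r+n\delta_\alpha$, where $n\ge1$ and $r$ is supported below $\alpha$. Put
$$V_s=\Bigl\{\sum_{k=0}^nt_\alpha^kc_k:\ c_0,\dots,c_{n-1}\in C_\alpha,\ c_n\in V_r\Bigr\},\qquad
\lambda_s\Bigl(\sum_{k=0}^nt_\alpha^kc_k\Bigr)=\lambda_r(c_n).\tag{1}$$
The map $\lambda_s$ is well defined because $V_r\subseteq C_\alpha$ and $t_\alpha$ is an indeterminate over $C_\alpha$. It is nonzero because $\lambda_r$ is. Also $V_s\subseteq C_\gamma$ for every $\gamma>\alpha$. Note that (1) holds trivially for $n=0$ as well.

We verify (S2) and (S3) for a pair $s,s'$ by induction on the size of the union of their supports. The case $s=s'=0$ is clear. Otherwise let $\alpha$ be the largest element of that union, and write
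$$s=r+n\delta_\alpha,\qquad s'=r'+n'\delta_\alpha,$$
with $n,n'\ge0$ and with $r,r'$ supported below $\alpha$.

Suppose $s<s'$. If $n<n'$, every element of $V_s$ is a polynomial in $t_\alpha$ over $C_\alpha$ of degree less than $n'$, so it lies in $\ker\lambda_{s'}$. Otherwise $n=n'$ and $r<r'$. Then $V_r\subseteq\ker\lambda_{r'}$ by induction, and (1) gives $V_s\subseteq\ker\lambda_{s'}$. This proves (S2).

Next let $x\in V_s$ and $x'\in V_{s'}$, with coefficients $c\in V_r$ at $t_\alpha^n$ and $c'\in V_{r'}$ at $t_\alpha^{n'}$ respectively. Then $xx'$ is a polynomial in $t_\alpha$ over $C_\alpha$ of degree at most $n+n'$, with coefficient $cc'$ at $t_\alpha^{n+n'}$. By induction, $cc'\in V_{r+r'}$ and $\lambda_{r+r'}(cc')=\lambda_r(c)\lambda_{r'}(c')$. This proves (S3).

Finally, $x_\alpha\in C_\alpha\subseteq V_{\delta_\alpha}$. So (S4) holds with $y_{\delta_\alpha}=x_\alpha$ and all other $y_s=0$. ∎

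**Corollary 4.** *Let $K/F$ be a field extension of uncountable transcendence degree $\kappa$. Every $K$-algebra $A$ with $\dim_FA\le\kappa$ has a positive basis over $F$.*

*Proof.* Let $C$ be the $F$-subalgebra generated by a set $Y$ with $|Y|<\kappa$. Put $\mu=\max(|Y|,\aleph_0)<\kappa$, and fix a $K$-basis of $A$ containing $1$.

Let $J_0$ consist of $1$ and the basis vectors occurring in elements of $Y$. Obtain $J_{n+1}$ from $J_n$ by adding the basis vectors occurring in the products $ab$ with $a,b\in J_n$. Then $J=\bigcup_nJ_n$ has at most $\mu$ elements.

Let $L\subseteq K$ be the field generated over $F$ by the coordinates of the elements of $Y$ and of the products $ab$ with $a,b\in J$. The $L$-span of $J$ is an $F$-subalgebra containing $Y$. Hence all elements of $C$ have their coordinates in $L$.

Since $\operatorname{trdeg}(L/F)\le\mu<\kappa$, some $t\in K$ is transcendental over $L$. Comparing coordinates shows that $t$ is an indeterminate over $C$. Now apply Propositions 3 and 2. ∎

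In the countable case one variable suffices. The ring $\mathcal O$ in the next proof is the one used for directed orders in [13].

**Proposition 5.** *Let $K$ be a countable field of characteristic 0, and let $t\in K$ be transcendental over $\mathbb Q$. Let $A'$ be a finite-dimensional $K$-algebra. Every $\mathbb Q$-subalgebra $A\subseteq A'$ containing $t$ has a positive basis over $\mathbb Q$.*

*Proof.* Extend $t$ to a transcendence basis $T$ of $K/\mathbb Q$. Put $k=\mathbb Q(T\setminus\{t\})$ and $z=1/t$. Let $\mathcal O$ be the integral closure in $K$ of the discrete valuation ring $k[z]_{(z)}$.

We have $t\notin\mathcal O$, because $k[z]_{(z)}$ is integrally closed in $k(z)$. Every $c\in K$ satisfies a monic equation over $k(z)$. Rescaling that equation shows that $z^nc\in\mathcal O$ for all large $n$.

Choose a $K$-basis $1,a_2,\dots,a_d$ of $A'$. Replacing every $a_i$ by $z^Na_i$ multiplies each coordinate of each product $a_ia_j$ by $z^N$ or $z^{2N}$. We may therefore assume that all these coordinates lie in $\mathcal O$. Then
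$$\Lambda=\mathcal O\oplus\mathcal Oa_2\oplus\dots\oplus\mathcal Oa_d$$
is a $\mathbb Q$-subalgebra with $z\in\Lambda$ and $\mathbb Q\cap z\Lambda=0$. Moreover, $A'$ is the increasing union of the spaces $t^n\Lambda$.

Take $S=\{0,1,2,\dots\}$, define $V_0,\lambda_0$ by (S1), and for $n\ge1$ put
$$V_n=A\cap t^n(\mathbb Q+z\Lambda),\qquad \lambda_n\bigl(t^n(q+za)\bigr)=q\quad(q\in\mathbb Q,\ a\in\Lambda).$$
The map $\lambda_n$ is well defined, and $\lambda_n(t^n)=1$. Property (S2) follows from $t^r\Lambda\subseteq t^nz\Lambda$ for $r<n$. Property (S3) follows from $(q+za)(q'+za')\in qq'+z\Lambda$.

For (S4), enumerate $A=\{x_1,x_2,\dots\}$ and choose $0<n_1<n_2<\cdots$ with $x_j\in t^{n_j-1}\Lambda$. Put $y_{n_j}=x_j$ and all other $y_n=0$. Proposition 2 now applies. ∎

**Proof of Theorem B.** If $K$ is countable, then $\dim_KA$ is finite, and Proposition 5 applies with $A'=A$. If $K$ is uncountable, then $\operatorname{trdeg}(K/\mathbb Q)=|K|=|A|$, and Corollary 4 applies with $F=\mathbb Q$. ∎

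**Proof of Theorem D.** Let $\kappa=\max(|F|,\mathfrak c)$. Let $K$ be an algebraic closure of the rational function field over $F$ in $\kappa$ variables, so that $|K|=\kappa$. By Corollary 4, $K$ has a positive basis over $F$. The coordinatewise order is a lattice order on $K$ in which $F$ is a convex sublattice.

If $|F|\le\mathfrak c$, then $K$ is algebraically closed of characteristic 0 and cardinality $\mathfrak c$. Hence $K\cong\mathbb C$ by Steinitz's theorem. For $F=\mathbb R$, the order is conditionally complete, as noted in Section 2. ∎

The copy of $\mathbb R$ in $\mathbb C$ obtained here is not the usual one. So there is no conflict with the result of [4] that $\mathbb C$ is not a lattice-ordered algebra over its usual real subfield.

## 4. The algebraic obstruction

We now prove Theorem C. Perron–Frobenius theory was applied to lattice orders on matrix algebras by Ma and Wojciechowski [8]. Step 4 below is inspired by their use of invariant cones.

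Let $D$ be a lattice-ordered division ring algebraic over $\mathbb Q$. Its positive cone is stable under multiplication by positive rationals. Let $Y\subseteq D$ be finite. We show that $Y$ lies in a subring of $D$ that embeds in $\mathbb R$. This suffices: it implies that any two elements commute, and that $-1$ is not a sum of squares.

**Step 1: a normed division subring containing $Y$.** Put $u=|1|+\sum_{y\in Y}|y|>0$. Let $d$ be the degree of $u$ over $\mathbb Q$, and put $w=u+u^2+\dots+u^d$.

Every positive power of $u$ is a rational combination of $u,\dots,u^d$. Hence $w^2\le cw$ for some rational $c>0$. The element $h=w/c$ satisfies $h>0$ and $h^2\le h$. Define
$$A=\{x\in D:\ |x|\le rh\text{ for some }r\in\mathbb Q_{>0}\},\qquad
\|x\|=\inf\{r\in\mathbb Q_{>0}:|x|\le rh\}.$$
Then $A$ is a $\mathbb Q$-subalgebra containing $1$ and $Y$, and it is closed under $x\mapsto x^+$. It is a division ring, because the inverse of a nonzero algebraic element $x$ lies in $\mathbb Q[x]$.

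The function $\|\cdot\|$ is a submultiplicative seminorm over $\mathbb Q$, with $\|h\|=1$. Its kernel is a proper ideal of $A$, hence zero. So $A$ embeds in its completion $\widehat A$, which is a real Banach algebra with identity.

**Step 2: the order on the completion.** Let $A_+=\{x\in A:x\ge0\}$, and let $P$ be its closure in $\widehat A$. Then $P$ is a closed convex cone with $PP\subseteq P$. Write $x\preceq y$ for $y-x\in P$. We claim:

- **(a)** $P\cap(-P)=\{0\}$.
- **(b)** $-\|x\|h\preceq x\preceq\|x\|h$ for all $x\in\widehat A$.
- **(c)** For each nonzero $x\in P$ there is a nonzero $a\in A_+$ with $a\preceq x$.

The map $x\mapsto x^+$ is 1-Lipschitz on $A$, so it extends continuously to $\widehat A$. The extension is the identity on $P$ and vanishes on $-P$. This proves (a).

If $x\in A$ and $r>\|x\|$ is rational, then $rh\pm x\in A_+$. Passing to limits gives (b).

For (c), choose a rational $\varepsilon$ with $0<\varepsilon<\|x\|/2$, and choose $b\in A_+$ with $\|x-b\|<\varepsilon$. Put $a=(b-\varepsilon h)^+$. If $a=0$, then $\|b\|\le\varepsilon$ and so $\|x\|<2\varepsilon$, a contradiction. Thus $a\neq0$.

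Now take $b_n\in A_+$ converging to $x$. For large $n$ we have $\|b_n-b\|<\varepsilon$, so $b_n\ge b-\varepsilon h$. Since also $b_n\ge0$, we get $b_n\ge a$. In the limit, $a\preceq x$. This proves (c).

**Step 3: a positive idempotent.** We find a real number $\rho>0$ and an element $e$ such that
$$e\in P\setminus\{0\},\qquad e^2=e,\qquad he=\rho e.\tag{2}$$

The minimal polynomial of $h$ over $\mathbb Q$ is irreducible and has nonzero constant term, so its roots are simple and nonzero. Therefore the subalgebra $\mathbb R[h]\subseteq\widehat A$ is finite-dimensional, and its complexification is isomorphic to $\mathbb C^m$ for some $m\ge1$. Under this isomorphism $h$ becomes a vector $(\mu_1,\dots,\mu_m)$ with all $\mu_j\ne0$.

Put $\rho=\max_j|\mu_j|$ and $g=h/\rho\in P$. Every power of $g$ has maximum norm 1 in $\mathbb C^m$. Hence the closure $Z$ of $\{g^n:n\ge1\}$ is a compact subset of $(P\cap\mathbb R[h])\setminus\{0\}$. Its convex hull is compact, since $\mathbb R[h]$ is finite-dimensional. By (a), the convex hull does not contain $0$.

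The averages $\frac1N\sum_{n=1}^Ng^n$ converge to the vector $e$ whose $j$th coordinate is 1 if $\mu_j=\rho$ and 0 otherwise. Thus $e^2=e$ and $he=\rho e$. Since $e$ lies in the convex hull of $Z$, it belongs to $P\setminus\{0\}$. This proves (2).

**Step 4: a real character.** Multiplying (b) on the right by $e$ gives
$$-\rho\|x\|e\preceq xe\preceq\rho\|x\|e\qquad(x\in\widehat A).\tag{3}$$
We claim that
$$v\in P\setminus\{0\}\text{ and }ve=v\quad\Longrightarrow\quad \eta e\preceq v\ \text{ for some real }\eta>0.\tag{4}$$
By (c), there is a nonzero $a\in A_+$ with $a\preceq v$. Hence $ae\preceq ve=v$. Since $A$ is a division ring, (3) gives $a^{-1}e\preceq Ce$, where $C=\rho\|a^{-1}\|>0$. Multiplying on the left by $a$ yields
$$e\preceq C\,ae\preceq Cv .$$
This proves (4).

Let $x\in A$. The set $\{r\in\mathbb R:xe\preceq re\}$ is closed. By (3) and (a), it is nonempty and bounded below. Let $\chi(x)$ be its minimum, and put $v=\chi(x)e-xe$. Then $v\in P$ and $ve=v$. If $v\ne0$, then (4) gives $xe\preceq(\chi(x)-\eta)e$, contradicting minimality. Therefore
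$$xe=\chi(x)e\qquad\text{for all }x\in A.$$

Since $e\neq0$, this identity shows that $\chi:A\to\mathbb R$ is a unital ring homomorphism. It is injective because $A$ is a division ring. Theorem C follows. ∎

## 5. The classification

**Proof of Theorem A.** The implication (2)⇒(1) is trivial.

(1)⇒(3). A lattice-ordered group is torsion-free, so $D$ has characteristic 0. If the centre is algebraic over $\mathbb Q$, then so is $D$. In that case $D$ is a formally real field by Theorem C.

(3)⇒(2). If the centre is not algebraic over $\mathbb Q$, apply Theorem B. Otherwise $D$ is a formally real field algebraic over $\mathbb Q$. It has a total order by the Artin–Schreier theorem. This order is Archimedean, because in any ordered field the roots of a monic rational polynomial are bounded by a rational number. ∎

For noncommutative division algebras, the lattice hypothesis in Theorem C cannot be weakened to directedness.

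**Example 6.** Let $D$ be the quaternion algebra over $\mathbb Q$ with $i^2=-1$, $j^2=3$ and $ij=-ji$. It is a division algebra, since 3 is not a sum of two rational squares. It is dense in $D\otimes\mathbb R\cong M_2(\mathbb R)$.

The elements of $D$ whose four matrix entries are strictly positive, together with $0$, form the positive cone of a ring order. By density this cone contains some $p\ne0$. For every $x\in D$ it then contains $x+np$ for large $n$, so the order is directed. By Theorem C, however, $D$ has no lattice order.

The same methods also classify commutative domains over $\mathbb Q$.

**Corollary 7.** *A commutative associative integral domain $R\supseteq\mathbb Q$ has a lattice order if and only if it is not algebraic over $\mathbb Q$ or is a formally real field.*

*Proof.* If $R$ is algebraic over $\mathbb Q$, it is a field, and Theorem A applies. If $R$ is countable and not algebraic, apply Proposition 5 with $A'=K=\operatorname{Frac}R$.

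Suppose that $\kappa=|R|$ is uncountable. A subalgebra $C$ generated by fewer than $\kappa$ elements has cardinality less than $\kappa$. So does the set of roots in $R$ of nonzero polynomials over $C$. Hence $R$ contains an indeterminate over $C$, and Propositions 3 and 2 apply. ∎

By Theorems B and C, the equivalences of Theorem A also hold for all division rings algebraic over $\mathbb Q$, and for all uncountable division rings having the same cardinality as their centre. We do not know whether they hold for every division ring.
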